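# A cutoff proof of the Cabré–Cinti energy estimate for the half-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré and Cinti proved that bounded global minimizers of $(-\Delta)^{1/2}u=f(u)$ in $\mathbb R^n$ have energy $O(R^{n-1}\log R)$ in cylinders of size $R$, for every nonlinearity $f$. We prove this with one explicit competitor, one pointwise inequality and the integral $\int d\lambda/(1+\lambda)$. The proof uses neither the equation nor fractional Sobolev spaces, and it gives explicit constants. We also give short proofs of the companion results in $\mathbb R^3$: the estimate for monotone solutions, and one-dimensional symmetry of minimizers and of monotone solutions.

## 1. Statements and previous work

Let $H=\mathbb R^n\times(0,\infty)$, with points $(x,\lambda)$, and let $C_R=B_R\times(0,R)$. A bounded function $u$ solves $(-\Delta)^{1/2}u=f(u)$ exactly when its bounded harmonic extension $v$ solves

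$$\Delta v=0\ \text{ in }H,\qquad -\partial_\lambda v=f(v)\ \text{ on }\partial H. \tag{1}$$

With $G'=-f$, the associated energy is

$$E_R(w)=\frac12\int_{C_R}|\nabla w|^2\,dx\,d\lambda+\int_{B_R}G(w(x,0))\,dx .$$

As in [CC1], a bounded $v\in C^1(\overline H)$ is a *global minimizer* if $E_R(v)\le E_R(w)$ for all $R>0$ and all $w\in C^1(\overline H)$ that equal $v$ outside $\overline{C_R}$.

Put $m=\inf v$ and $M=\sup v$. For a harmonic extension these are $\inf u$ and $\sup u$. We subtract a constant from $G$, called $c_u$ in [CC1], so that

$$\min_{[m,M]}G=0 .$$

A *test function* is a compactly supported Lipschitz function on $\overline H$. It need not vanish on $\partial H$. We say it is *supported in $C_R$* if its support lies in $B_R\times[0,R)$.

Call $v$ *minimal in its range* if, for every $R$, we have $E_R(v)\le E_R(w)$ whenever $m\le w\le M$ and $w-v$ is a test function supported in $C_R$. Every global minimizer has this property: reflect $w-v$ evenly across $\partial H$ and mollify it.

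**Theorem 1.** *Let $n\ge1$ and let $G$ be continuous. Let $v\in C^1(\overline H)$ be bounded and minimal in its range. Then for every $R\ge1$,*

$$E_R(v)\le n|B_1|\,(4R)^{n-1}\Big(10\,(M-m)^2\log(1+4R)+\max_{[m,M]}G\Big). \tag{2}$$

When $G'=-f$, we have $\max_{[m,M]}G\le(M-m)\max_{[m,M]}|f|$. So (2) gives $E_R(v)\le CR^{n-1}\log R$ for $R>2$, with $C$ depending only on $n$, $\|u\|_{L^\infty}$ and $\max_{[m,M]}|f|$. This contains the main theorem of Cabré and Cinti [CC1, Theorem 1.2].

**Theorem 2.** *Let $n=3$ and $f\in C^{1,\beta}$ with $0<\beta<1$. Let $v$, with trace $u$, be either a bounded global minimizer or a bounded solution of (1) with $\partial_eu>0$ for some direction $e$. Then $v$ satisfies (2), and $u$ depends on only one Euclidean variable.*

This contains [CC1, Theorems 1.3 and 1.4]. We do not discuss the separate result of [CC1] on saddle-shaped solutions.

### Known proofs

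The proof in [CC1] compares $v$ with the solution of a Dirichlet problem in $C_R$. It needs a gradient bound for $v$, an extension theorem on Lipschitz domains, and a logarithmic estimate in $H^{1/2}(\partial C_R)$. The paper [CC2] extends this method to all powers $(-\Delta)^s$.

The simplest earlier argument that I know is due to Savin and Valdinoci [SV, Theorem 1.3]. It concerns the Gagliardo energy in $\mathbb R^n$, with wells at the ends of the admissible range. They compare $u$ with $\min\{u,\psi\}$ for a radial function $\psi$. They estimate the singular double integral of $\psi$, split the interactions across the contact set, and bound a tail term separately.

Reaching the Cabré–Cinti statement by that route takes two further steps. Minimality must be transferred from $H$ to $\mathbb R^n$ (see [DFV, Proposition 2.5]), and the bound must be transferred back to cylinders (see [CS, Section 5]).

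Stronger symmetry theorems are now known, with considerably longer proofs. Figalli and Serra [FS] treat all bounded stable solutions in $\mathbb R^3$. Savin [S] treats minimizers for nondegenerate double-well potentials when $n\le7$. We use neither result.

### What is new

The contribution of this note is the proofs, together with the explicit form of (2).

* The proof of Theorem 1 uses only calculus. It has no auxiliary boundary value problem, regularity estimate, trace theorem or singular integral.
* For monotone solutions, [CC1] uses the existence of constrained minimizers, a uniqueness theorem, and the characterization of the potentials that admit one-dimensional layers. We replace all three by Lemma 4, which follows from Taylor's formula.

Interpolating between a minimizer and a constant is the classical way to prove a Caccioppoli inequality; see [GG], and [Co] for nonlocal energies. The logarithmic cost of a wedge-shaped boundary transition is familiar from [ABS]. Our observation is that a Caccioppoli inequality with a wedge-shaped cutoff already gives the sharp estimate.

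## 2. Proof of Theorem 1

Choose $a\in[m,M]$ with $G(a)=0$, and set

$$\eta(x,\lambda)=\min\left\{1,\ \frac{(4R-|x|-\lambda)_+}{1+\lambda}\right\},\qquad w=(1-\eta^2)\,v+\eta^2a .$$

Then $\eta=1$ on $\overline{C_R}$, $m\le w\le M$, and $w-v$ is a test function supported in $C_{5R}$.

We have $\nabla w=(1-\eta^2)\nabla v+2\eta\,(a-v)\nabla\eta$. The Cauchy–Schwarz inequality with the unit vector $(\sqrt{1-\eta^2},\,\eta)$ gives

$$|\nabla w|^2\le(1-\eta^2)|\nabla v|^2+4(M-m)^2|\nabla\eta|^2. \tag{3}$$

Let $A_\lambda=\{x:0<\eta(x,\lambda)<1\}$. On $\partial H$ we have $G(w)=G(v)$ where $\eta=0$, and $G(w)=0\le G(v)$ where $\eta=1$. Hence the inequality $E_{5R}(v)\le E_{5R}(w)$ and (3) give

$$E_R(v)\le\frac12\int_H\eta^2|\nabla v|^2+\int_{\partial H\cap\{\eta>0\}}G(v)\le 2(M-m)^2\int_H|\nabla\eta|^2+|A_0|\max_{[m,M]}G. \tag{4}$$

The set $A_\lambda=\{4R-1-2\lambda<|x|<4R-\lambda\}$ is empty for $\lambda\ge4R$. Otherwise it has radial width at most $1+\lambda$, so

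$$|A_\lambda|\le\sigma(1+\lambda),\qquad \sigma:=n|B_1|(4R)^{n-1}.$$

Almost everywhere on $\{0<\eta<1\}$,

$$|\nabla\eta|^2=\frac{1+(1+\eta)^2}{(1+\lambda)^2}\le\frac5{(1+\lambda)^2},$$

and $\nabla\eta=0$ almost everywhere else. Therefore

$$|A_0|\le\sigma,\qquad \int_H|\nabla\eta|^2\le5\sigma\int_0^{4R}\frac{d\lambda}{1+\lambda}=5\sigma\log(1+4R).$$

Substituting in (4) gives (2). ∎

This completes the proof of the main theorem.

## 3. Monotone solutions and symmetry

Assume now that $f\in C^{1,\beta}$. The weak form of (1) is

$$\int_H\nabla v\cdot\nabla\phi=\int_{\partial H}f(v)\,\phi\qquad\text{for all test functions }\phi. \tag{5}$$

Besides textbook facts about harmonic functions, we use only the standard Schauder estimate for this Neumann problem [CSM, Lemma 2.3]: *a bounded weak solution of (1) belongs to $C^{2,\alpha}(\overline H)$ for some $\alpha>0$, with finite global norm.* Together with the interior gradient estimate for harmonic functions, it gives

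$$|\nabla v(x,\lambda)|\le \frac{C}{1+\lambda}. \tag{6}$$

It also shows that a pointwise limit of horizontal translates of $v$ is a limit in $C^2_{\rm loc}(\overline H)$, and so is again a bounded solution. In this section, constants $C$ may depend on $v$ and $f$. They do not enter (2).

### Stable solutions

For a bounded solution $v$, let

$$Q(\phi,\psi)=\int_H\nabla\phi\cdot\nabla\psi-\int_{\partial H}f'(v)\,\phi\psi,\qquad Q(\phi)=Q(\phi,\phi).$$

We call $v$ *stable* if $Q(\phi)\ge0$ for all test functions $\phi$.

Let $e\in\mathbb R^n$ and $\xi=\partial_ev$. Differentiating (1) shows that $Q(\xi,\psi)=0$ for every test function $\psi$. Taking $\psi=\xi_+\zeta^2$ gives

$$Q(\xi_+\zeta)=\int_H\xi_+^2\,|\nabla\zeta|^2\qquad\text{for every test function }\zeta. \tag{7}$$

The next lemma is known; in [CC1] this step rests on Moschini's Liouville theorem [M]. We prove it by the null-sequence method for Schrödinger operators; compare [P].

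**Lemma 3.** *Let $v$ be a bounded stable solution, in any dimension, with $\int_{C_R}|\nabla v|^2\le CR^2\log R$ for $R\ge2$. Then $v(x,\lambda)=V(\omega\cdot x,\lambda)$ for some unit vector $\omega$ and some $V$ that is nondecreasing in its first variable.*

*Proof.* Fix $e\in\mathbb R^n$ and $\psi\in C_c^\infty(H)$. Let $\xi=\partial_ev$, and choose $k\ge1$ with $\operatorname{supp}\psi\subset C_{2^k}$. For $N>k$ put

$$\zeta_j=\min\big\{1,(2-2^{-j}\max\{|x|,\lambda\})_+\big\},\qquad S=\sum_{j=k}^N\frac1j,\qquad \zeta=\frac1S\sum_{j=k}^N\frac{\zeta_j}{j}.$$

Then $\zeta=1$ on $C_{2^k}$. The gradient $\nabla\zeta_j$ has length at most $2^{-j}$ and vanishes almost everywhere outside $C_{2^{j+1}}\setminus C_{2^j}$. The growth assumption therefore gives $\int_H\xi_+^2|\nabla\zeta_j|^2\le Cj$. These shells are disjoint, so (7) yields

$$Q(\xi_+\zeta)\le \frac{C}{S^2}\sum_{j=k}^N\frac{j}{j^2}=\frac CS .$$

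By the Cauchy–Schwarz inequality for the nonnegative form $Q$,

$$\Big(\int_H\nabla\xi_+\cdot\nabla\psi\Big)^2=Q(\xi_+\zeta,\psi)^2\le \frac CS\,Q(\psi)\longrightarrow0\qquad(N\to\infty).$$

Thus $\xi_+$ is harmonic in $H$. Being nonnegative, it is either positive everywhere or identically zero. So no derivative $\partial_ev$ changes sign.

Suppose $\nabla_xv$ took two nonzero values $p,q$ with different directions. Then $e=p/|p|-q/|q|$ would satisfy $e\cdot p>0>e\cdot q$, a contradiction. Hence $\nabla_xv$ takes its values in a single ray $[0,\infty)\,\omega$. ∎

### Truncation by translates

Write $\wedge$ and $\vee$ for minimum and maximum. The next lemma is a form of Weierstrass's principle that an ordered family of solutions yields minimality. See [AAC] and [CEF] for proofs of that principle by calibration.

**Lemma 4.** *Let $v$ be a bounded solution with $\partial_ev\ge0$. Put $v^t(x,\lambda)=v(x+te,\lambda)$ and $v^\infty=\lim_{t\to\infty}v^t$. If $w$ is locally Lipschitz on $\overline H$ and $(w-v)_+$ is supported in $C_R$, then*

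$$E_R(w\wedge v)\le E_R(w\wedge v^\infty).$$

*Proof.* Let $g(t)=E_R(w\wedge v^t)$. For $0\le t<\tau\le\infty$ put $\phi=w\wedge v^\tau-w\wedge v^t$, so that $0\le\phi\le v^\tau-v^t$.

Where $\phi>0$ we have $w>v^t\ge v$, and hence $w\wedge v^t=v^t$ and $w\wedge v^\tau=v^t+\phi$. In particular, $\phi$ is a test function supported in $C_R$. Also $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$. These facts give the first equality below. The second is (5) for $v^t$, and the inequality is Taylor's formula with $K=\frac12\max_{[m,M]}|f'|$:

$$\begin{aligned}
g(\tau)-g(t)&=E_R(v^t+\phi)-E_R(v^t)\\
&=\frac12\int_H|\nabla\phi|^2+\int_{\partial H}\big(G(v^t+\phi)-G(v^t)-G'(v^t)\phi\big)\\
&\ge-K\int_{B_R}(v^\tau-v^t)^2(x,0)\,dx .
\end{aligned}$$

Divide $[0,T]$ into $N$ equal steps and add these inequalities. Since $v$ is Lipschitz, we get $g(T)-g(0)\ge-C|B_R|\,T^2/N$. Letting $N\to\infty$ gives $g(T)\ge g(0)$.

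Now take $t=T$ and $\tau=\infty$ to obtain

$$g(\infty)\ge g(0)-K\int_{B_R}(v^\infty-v^T)^2(x,0)\,dx .$$

The last integral tends to $0$ as $T\to\infty$. ∎

### Proof of Theorem 2

It suffices to show that $v$ is a stable solution and is minimal in its range. Theorem 1 then gives (2), and since $n=3$, Lemma 3 gives the symmetry.

A global minimizer is minimal in its range. Taking first and second variations shows that it is a stable solution.

Now let $v$ be a solution with $\partial_eu>0$, and rotate so that $e=e_3$. By the Poisson formula, $\xi=\partial_3v>0$ on $\overline H$. Every test function therefore has the form $\xi\zeta$ with $\zeta$ a test function, and (7) shows that $v$ is stable.

Following [AC], consider $\overline v=\lim_{x_3\to+\infty}v$. It is a solution independent of $x_3$, and it is stable because it is a locally uniform limit of stable solutions. It is also stable as a solution with $n=2$. To see this, take $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi^2=1$, test with

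$$\psi(x_1,x_2,\lambda)\,T^{-1/2}\chi(x_3/T),$$

and let $T\to\infty$. The $x_3$-derivative contributes only $O(T^{-2})$.

For $n=2$, estimate (6) gives $\int_{C_R}|\nabla\overline v|^2\le CR^2$. By Lemma 3, $\overline v=V(\omega\cdot x,\lambda)$ with $V$ nondecreasing in its first variable, possibly constant. As $t\to\infty$,

$$V(t,0)\to\sup\overline v(\cdot,0)=\sup u=M.$$

So, by the Poisson formula, the translates of $\overline v$ in the direction $\omega$ converge to the constant $M$.

Return to $n=3$. Let $w$ be a competitor, that is, $m\le w\le M$ and $w-v$ is a test function supported in $C_R$. Since $\overline v\ge v$, the function $(w-\overline v)_+$ is also supported in $C_R$. Apply Lemma 4 first to $v$ in the direction $e_3$, and then to $\overline v$ in the direction $\omega$:

$$E_R(w\wedge v)\le E_R(w\wedge\overline v)\le E_R(w\wedge M)=E_R(w).$$

The same argument applies to the increasing solution $-v(-x,\lambda)$, whose potential is $G(-\,\cdot)$. It shows that $E_R(z\vee v)\le E_R(z)$ for every competitor $z$. Taking $z=w\wedge v$, for which $z\vee v=v$, we get

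$$E_R(v)\le E_R(w\wedge v)\le E_R(w).$$

So $v$ is minimal in its range. ∎

## 4. Two remarks on the proof of Theorem 1

**Other powers of the Laplacian.** Inequality (3) is pointwise, so it can be multiplied by a weight. For the Dirichlet term $\frac12\int\lambda^{1-2s}|\nabla v|^2$ with $0<s<1$, the same proof gives (2) with $\log(1+4R)$ replaced by

$$\int_0^{4R}\frac{\lambda^{1-2s}}{1+\lambda}\,d\lambda .$$

This recovers the bounds of [CC2] for minimizers: $R^{n-2s}$ for $s<\frac12$, $R^{n-1}\log R$ for $s=\frac12$, and $R^{n-1}$ for $s>\frac12$.

**The Gagliardo energy.** The same competitor also shortens the argument in the setting of [SV]. Write $\eta(x)=\eta(x,0)$, $w=(1-\eta^2)u+\eta^2a$ and $\theta=\frac12(\eta(x)^2+\eta(y)^2)$. Then

$$w(x)-w(y)=(1-\theta)\big(u(x)-u(y)\big)+\Big(a-\frac{u(x)+u(y)}2\Big)\big(\eta(x)^2-\eta(y)^2\big).$$

Since $\eta(x)+\eta(y)\le2\sqrt\theta$, the argument for (3) gives

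$$|w(x)-w(y)|^2\le(1-\theta)|u(x)-u(y)|^2+4(M-m)^2|\eta(x)-\eta(y)|^2 .$$

We have $\theta\ge\frac12$ whenever at least one of $x,y$ lies in $B_R$. So a single comparison bounds all interactions that involve $B_R$ in terms of the Gagliardo energy of $\eta$ and $|A_0|\max_{[m,M]}G$. No splitting and no separate tail estimate are needed.
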